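\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sone}{\boldsymbol{\Sigma}^1_1}
\newcommand{\Stwo}{\boldsymbol{\Sigma}^1_2}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{comm}{Comment}[section]

\begin{document}

\title{{\bf THE DESCRIPTIVE COMPLEXITY OF PACKING MEASURES}}
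\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mattila and Mauldin proved in 1997 that, for a doubling gauge, the packing measure of a compact set is a measurable function of the set with respect to the sigma-field generated by analytic sets. We remove the doubling condition. More generally, for an arbitrary Borel weight on the balls of a complete separable metric space, we prove that the packing measure of the sections of an analytic set has analytic upper level sets. This includes multifractal packing measures built on arbitrary Radon measures. On Borel families of compact sets of sigma-finite measure, the packing measure associated with any gauge is shown to be Borel. In contrast, we prove that the compact subsets of $[0,1]$ that admit some exact packing gauge form a $\Stwo$-complete set, whose universal measurability is independent of ZFC.
\end{abstract}

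\section{Introduction}

Packing measures were introduced by Tricot \cite{Tr}, Sullivan \cite{Su} and Taylor and Tricot \cite{TaTr}. They are often applied to sets that depend on a parameter, such as sections, projections and random sets. To integrate over the parameter, or to apply a zero-one law, one needs to know that the packing measure is a measurable function of the set. This is not clear from the definition, whose last step is an infimum over all countable covers. For compact sets, it only shows that the lower level sets are $\Stwo$, that is, projections of coanalytic sets. The usual axioms ZFC of set theory do not imply that such sets are measurable.

The basic results are due to Mattila and Mauldin \cite{MaMa}. On the space of compact subsets of a complete separable metric space, Hausdorff measures are Borel functions, whereas the packing dimension is in general not Borel. They prove that the packing measure is measurable with respect to the sigma-field $\sigma(\Sone)$ generated by analytic sets, provided that its gauge satisfies a doubling condition $g(2r)\le Cg(r)$. See Falconer and Mauldin \cite{FaMa} for related Fubini-type theorems. To our knowledge, the case of a general gauge has remained open.

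Doubling conditions also occur in the work of Olsen \cite{Ol2} on the measurability of multifractal measures and dimensions; see also Selmi and Zyoudi \cite{SeZy}. Recently, Bhouri and Selmi \cite{BhSe} removed them for the multifractal Hausdorff measure and for the multifractal Hausdorff and packing dimensions. These results do not cover the multifractal packing measure. Liu \cite{Liu} has obtained $\sigma(\Sone)$-measurability for a variant of the $s$-dimensional packing measure, called labelled packing measure.

In this paper we settle the measurability problem for every gauge and, more generally, for every Borel weight. We then determine the exact complexity of the question whether a compact set has an exact gauge.

\medskip

Let us give the definitions. Throughout, $(X,d)$ is a complete separable metric space. A {\it weight} is any function $h:X\times(0,\infty)\to[0,\infty]$. A {\it $\delta$-packing} of $E\subset X$ is a finite family of pairs $(x_i,r_i)\in E\times(0,\delta)$ such that
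\begin{equation}\label{disj}
d(x_i,x_j)>r_i+r_j,\qquad i\ne j .
\end{equation}
We denote by $\cP^h_\delta(E)$ the supremum of $\sum_ih(x_i,r_i)$ over the $\delta$-packings of $E$. The {\it packing pre-measure} and the {\it packing measure} are
\[
\cP_0^h(E)=\lim_{\delta\downarrow0}\cP^h_\delta(E)
\quad\text{and}\quad
\cP^h(E)=\inf\Big\{\sum_{n}\cP_0^h(E_n):\ E\subset\bigcup_{n}E_n\Big\},
\]
where the infimum is over countable covers by arbitrary sets. We say that $E$ is {\it sigma-finite} for $\cP^h$ if it is a countable union of sets of finite measure or, equivalently, of sets of finite pre-measure.

A {\it gauge} is a nondecreasing function $g:(0,\infty)\to(0,\infty)$ with $g(0+)=0$. It need be neither continuous nor doubling. The weight $h(x,r)=g(r)$ gives the usual radius-based packing measure $\cP^g$. If $\mu$ is a Radon measure on $\bR^N$ and $\bar B(x,r)$ denotes the closed ball, then the weight $\mu(\bar B(x,r))^q(2r)^t$, with $0^q=\infty$ for $q\le0$, gives the multifractal packing measure $\cP^{q,t}_\mu$ of Olsen \cite{Ol1}.

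For a Polish space $Z$, we denote by $\cK(Z)$ the Polish space of its compact subsets, with the topology of the Hausdorff distance and with $\emptyset$ as an isolated point. If $A\subset Y\times X$, we write $A_y=\{x:(y,x)\in A\}$. Our first result is the following.

\begin{theorem}\label{thmain}
Let $Y$ be a Polish space, let $A\subset Y\times X$ be analytic and let $h:Y\times X\times(0,\infty)\to[0,\infty]$ be Borel. Set $h_y=h(y,\cdot,\cdot)$. Then, for every $c\in[0,\infty)$, the sets
\[
\{y:\ \cP^{h_y}(A_y)>c\}
\quad\text{and}\quad
\{y:\ A_y\text{ is not sigma-finite for }\cP^{h_y}\}
\]
are analytic. In particular, $y\mapsto\cP^{h_y}(A_y)$ is $\sigma(\Sone)$-measurable and universally measurable.
\end{theorem}

The relation $x\in K$ is closed, gauges are Borel, and $(\mu,x,r)\mapsto\mu(\bar B(x,r))$ is upper semicontinuous when Radon measures carry the vague topology. So we get the following special cases.

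\begin{corollary}\label{cormain}
(i) For every gauge $g$, the function $K\mapsto\cP^g(K)$ is $\sigma(\Sone)$-measurable on $\cK(X)$.

\noindent
(ii) The function $(K,\mu,q,t)\mapsto\cP_\mu^{q,t}(K)$ is $\sigma(\Sone)$-measurable, where $K$ ranges over $\cK(\bR^N)$, $\mu$ over all Radon measures on $\bR^N$, and $(q,t)$ over $\bR^2$.
\end{corollary}

Since the packing dimension is not Borel, the word ``$\sigma(\Sone)$-measurable'' cannot be replaced by ``Borel'' here. The next theorem shows that, for gauges, the sets that are not sigma-finite are the only obstruction.

\begin{theorem}\label{thborel}
Let $Y$ be a Polish space and let $y\mapsto K_y\in\cK(X)$ be Borel. Let $g_y$, $y\in Y$, be gauges such that $(y,r)\mapsto g_y(r)$ is Borel. Denote by $Y_\sigma$ the set of $y$ such that $K_y$ is sigma-finite for $\cP^{g_y}$. Then $\{y\in Y_\sigma:\cP^{g_y}(K_y)\in J\}$ is coanalytic for every Borel set $J\subset[0,\infty]$. In particular, $\{y:0<\cP^{g_y}(K_y)<\infty\}$ is coanalytic, and if $Y_\sigma=Y$, then $y\mapsto\cP^{g_y}(K_y)$ is Borel.
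\end{theorem}

In the study of a given fractal the gauge is usually not prescribed: one asks whether {\it some} gauge gives it positive and finite measure. Denote by $\cH^g$ the Hausdorff measure with gauge $g$, and set
\begin{align*}
\cE_{\rm P}&=\{K\in\cK([0,1]):\ 0<\cP^g(K)<\infty\text{ for some continuous gauge }g\},\\
\cE_{\rm H}&=\{K\in\cK([0,1]):\ 0<\cH^g(K)<\infty\text{ for some continuous gauge }g\}.
\end{align*}
An example of Davies \cite{Da} shows that an uncountable compact set may belong to neither class. See Elekes and Keleti \cite{ElKe} for further sets without an exact gauge, and Cabrelli, Darji and Molter \cite{CDM} for a study of $\cE_{\rm H}$. Recall that a $\Stwo$ set is {\it $\Stwo$-complete} if every $\Stwo$ subset of $\{0,1\}^\bN$ is its preimage under a continuous map. The same definition applies to the class $\Sone$ of analytic sets.

\begin{theorem}\label{thexact}
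For every $\Stwo$ set $E\subset\{0,1\}^\bN$, there is a continuous map $y\mapsto K_y$ from $\{0,1\}^\bN$ to $\cK([0,1])$ with the following properties.
\begin{itemize}
\item[(i)] If $y\in E$, then $1\le\cP^g(K_y)\le4$ for some continuous gauge $g$ that is regularly varying at $0$ with index $\log2/\log9$.
\item[(ii)] If $y\notin E$, then for every gauge $g$, either $\cP^g(K_y)=0$ or $K_y$ is not sigma-finite for $\cP^g$.
\end{itemize}
Moreover, $\cE_{\rm P}$ is $\Stwo$-complete, whereas $\cE_{\rm H}$ is $\Sone$-complete.
\end{theorem}

\begin{corollary}\label{corind}
The set $\cE_{\rm P}$ is measurable for the law of every random compact subset of $[0,1]$ iff every $\Stwo$ subset of $\{0,1\}^\bN$ is measurable for the fair coin-tossing measure. Hence, if ZFC is consistent, this assertion is independent of ZFC.
\end{corollary}

\begin{comm}
{\bf (a)} The proofs of Theorems \ref{thmain} and \ref{thborel} use only three properties of the symmetric relation (\ref{disj}) between pairs $(x,r)$ and $(x',r')$: it is open, it is preserved when radii decrease, and it holds whenever $d(x,x')>r+r'$. So they also apply to the relation $d(x,x')>\max(r,r')$. If closed balls are compact, they apply to disjointness of closed balls, and Theorem \ref{thmain} then covers the diameter-based weight $g(\diam\bar B(x,r))$. In an arbitrary $X$ and for a continuous gauge, disjointness of closed balls gives the same pre-measure as the open relation ``$\bar B(x,r+\eta)\cap\bar B(x',r'+\eta)=\emptyset$ for some $\eta>0$'', so this definition is covered as well.

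\smallskip\noindent
{\bf (b)} The main step is a Borel formula for the measure of a compact set of finite pre-measure (Lemma \ref{lemLambda}). For power gauges on $\bR^N$, measure and pre-measure agree on such sets by a theorem of Feng, Hua and Wen \cite{FHW}. For doubling gauges, comparison results are given by Wen and Wen \cite{WeWe}. Our formula needs no such comparison. It replaces countable covers by finite families whose uncovered remainder is paid for separately. Covers up to a null set of a dominating measure are used by Duquesne \cite[Appendix A]{Du} for real trees whose packing measure is comparable to their mass measure. Liu \cite[Section 2.3]{Liu} combines finite families, a remainder weighed by a probability measure, and compactness. Here the price of the remainder is built from the pre-measure itself. We use neither a density theorem nor the theorem of Joyce and Preiss \cite{JoPr} on subsets of finite measure.

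\smallskip\noindent
{\bf (c)} By (i) and (ii) of Theorem \ref{thexact}, the class $\cE_{\rm P}$ remains $\Stwo$-complete if one only allows doubling gauges, or if ``finite'' is replaced by ``sigma-finite''. In particular, no analytic or coanalytic condition on a compact set characterises the existence of an exact packing gauge. \hfill$\square$
\end{comm}

Section \ref{secprelim} contains the facts on analytic sets that we use, the Borel formula, a device that makes weights continuous, and an estimate for Cantor sets. Theorems \ref{thmain} and \ref{thborel} are proved in Sections \ref{secmain} and \ref{secborel}. Theorem \ref{thexact} and Corollary \ref{corind} are proved in Section \ref{secexact}.

\section{Notation and preliminary results.}\label{secprelim}

\subsection{Packing measures and analytic sets.}

We write $\bN=\{1,2,\dots\}$ and $\bQ_+=\bQ\cap(0,\infty)$, and we agree that $0\cdot\infty=0$. For any weight $h$, the pre-measure $\cP_0^h$ is nondecreasing, finitely subadditive, and additive on two sets at positive distance. It follows that $\cP^h$ is a metric outer measure with $\cP^h\le\cP^h_0$. In particular, $B\mapsto\cP^h(B\cap E)$ is a Borel measure for every $E\subset X$.

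We use the following classical facts, for which we refer to Kechris \cite{Ke}. All spaces are Polish.
\begin{itemize}
\item[{\bf (F1)}] Analytic sets are stable under countable unions, countable intersections, Borel images and Borel preimages. A nonempty analytic set is a continuous image of a Polish space. A set that is both analytic and coanalytic is Borel. Sets in $\sigma(\Sone)$ are universally measurable (\cite{Ke}, Section 14 and Theorem 21.10).
\item[{\bf (F2)}] If $B\subset Y\times Z$ is Borel and all its sections $B_y$ are compact, then $y\mapsto B_y\in\cK(Z)$ is Borel. In particular, the projection of $B$ on $Y$ is Borel (\cite{Ke}, Theorem 28.8).
\item[{\bf (F3)}] A continuous surjection has a $\sigma(\Sone)$-measurable right inverse (Jankov--von Neumann; \cite{Ke}, Theorem 18.1).
\item[{\bf (F4)}] Let $m$ be a finite Borel measure, let $f$ be an $m$-measurable map and let $B$ be a Borel set with $m(B)>c$. Then there is a compact set $K\subset B$ such that $m(K)>c$ and the restriction of $f$ to $K$ is continuous (Lusin; \cite{Ke}, Theorems 17.11 and 17.12).
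\end{itemize}

\subsection{Contents.}\label{seccontent}

Let $Z$ be a Polish space and let $\tau_n:\cK(Z)\to[0,\infty]$, $n\in\bN$, be a nonincreasing sequence of lower semicontinuous functions, with limit $\tau$. {\it In this section we assume that $\tau(\emptyset)=0$ and that $\tau$ is nondecreasing and finitely subadditive.} We call $L\in\cK(Z)$ {\it tame} if $\tau(L)<\infty$ and if $\tau(F\cup F')=\tau(F)+\tau(F')$ for all disjoint compact sets $F,F'\subset L$.

For $L\in\cK(Z)$, for $E\subset L$ and for an open set $U\subset Z$, we set
\begin{align*}
\widetilde\tau(E)&=\inf\Big\{\sum_{i\ge1}\tau(F_i):\ F_i\in\cK(Z),\ E\subset\bigcup_{i\ge1}F_i\Big\},\\
\nu_L(U)&=\sup\{\tau(F):\ F\in\cK(Z),\ F\subset L\cap U\}.
\end{align*}
In the first formula we may always take $F_i\subset L$. The next lemma is a variant of the classical construction of a measure from a content (see Halmos \cite{Ha}, Chapter X).

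\begin{lemma}\label{lemnu}
Let $L$ be tame.
\begin{itemize}
\item[(i)] For every open set $U$, we have $\widetilde\tau(L\cap U)\le\nu_L(U)$.
\item[(ii)] If $(U_k)$ is a nonincreasing sequence of open sets with $L\cap\bigcap_kU_k=\emptyset$, then $\nu_L(U_k)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a compatible metric on $Z$. If $E,E'\subset L$ are at positive distance, then $\tau(F\cap\overline E)+\tau(F\cap\overline{E'})\le\tau(F)$ for every compact $F$. Hence $\widetilde\tau$ is a metric outer measure on $L$, and so it is a measure on the Borel subsets of $L$. Write $L\cap U$ as an increasing union of compact sets $C_m$. Then $\widetilde\tau(L\cap U)=\lim_m\widetilde\tau(C_m)\le\sup_m\tau(C_m)\le\nu_L(U)$, which is (i).

To prove (ii), fix $\eta>0$. Since $\nu_L(U_k)\le\tau(L)<\infty$, there are compact sets $C_k\subset L\cap U_k$ with $\tau(C_k)\ge\nu_L(U_k)-\eta2^{-k}$. By additivity,
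\begin{equation}\label{small}
\tau(F)\le\eta2^{-k}\quad\text{for every compact }F\subset(L\cap U_k)\setminus C_k .
\end{equation}
The $C_k$ have empty intersection, so $C_1\cap\dots\cap C_m=\emptyset$ for some $m$. Let $F\subset L\cap U_m$ be compact. It is covered by the open sets $Z\setminus C_k$, $k\le m$. Therefore $F=F_1\cup\dots\cup F_m$ for some compact sets $F_k\subset F\setminus C_k$. As $U_m\subset U_k$, the bound (\ref{small}) applies to each $F_k$, and $\tau(F)\le\eta$. Thus $\nu_L(U_m)\le\eta$.
\end{proof}

For any $L\in\cK(Z)$, we define
\begin{equation}\label{defLambda}
\Lambda(L)=\inf\Big\{\sum_{i=1}^k\tau(F_i)+\nu_L\Big(Z\setminus\bigcup_{i=1}^kF_i\Big):\ k\in\bN,\ F_1,\dots,F_k\in\cK(L)\Big\}.
\end{equation}

\begin{lemma}\label{lemLambda}
The function $\Lambda$ is Borel on $\cK(Z)$, and $\Lambda(L)=\widetilde\tau(L)$ whenever $L$ is tame.
\end{lemma}

\begin{proof}
Let $L$ be tame. Lemma \ref{lemnu}(i) and the subadditivity of $\widetilde\tau$ give $\widetilde\tau(L)\le\Lambda(L)$. Conversely, let $(F_i)_{i\ge1}$ be a cover of $L$ by compact subsets, and set $U_k=Z\setminus\bigcup_{i\le k}F_i$. Then $\Lambda(L)\le\sum_{i\ge1}\tau(F_i)+\nu_L(U_k)$ for every $k$. The last term tends to $0$ by Lemma \ref{lemnu}(ii). Hence $\Lambda(L)\le\widetilde\tau(L)$.

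We turn to measurability. Fix a countable base of $Z$, and let $\mathcal C$ be the countable family of the closures of finite unions of basic sets. If $F\subset U$ with $F$ compact and $U$ open, then $F\subset C\subset U$ for some $C\in\mathcal C$. Hence $\nu_L(U)=\sup\{\tau(L\cap C):C\in\mathcal C,\ C\subset U\}$. For $k,n\in\bN$, set
\[
\Phi_{k,n}(L,F_1,\dots,F_k)=\sum_{i=1}^k\tau_n(F_i)+\sup_{C\in\mathcal C}\ \tau(L\cap C)\,\mathbf 1_{\{C\cap(F_1\cup\dots\cup F_k)=\emptyset\}} .
\]
The map $L\mapsto L\cap C$ is Borel by (F2), and the condition in the indicator is open in $(F_1,\dots,F_k)$. So $\Phi_{k,n}$ is Borel, and for fixed $L$ it is lower semicontinuous in $(F_1,\dots,F_k)$. Since $\cK(L)$ is compact, for each $q\in\bQ_+$ the Borel set
\[
B_{k,n,q}=\{(L,F_1,\dots,F_k):\ F_1,\dots,F_k\subset L,\ \Phi_{k,n}(L,F_1,\dots,F_k)\le q\}
\]
has a compact section at every $L$. By (F2), its projection on the first coordinate is Borel. Finally, $\{\Lambda<c\}$ is the union of these projections over $k,n\in\bN$ and $q\in\bQ_+$ with $q<c$.
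\end{proof}

\subsection{Marked points.}\label{secmark}

For a general weight, the pre-measure of a set may differ from that of its closure. To avoid this difficulty, we attach to each point the weights of its balls. Consider the Polish space $\widehat X=X\times[0,\infty]^{\bQ_+}$. For $S\subset\widehat X$, set
\[
Q_\delta(S)=\sup\sum_it_i(r_i)\quad\text{and}\quad Q_0(S)=\lim_{\delta\downarrow0}Q_\delta(S).
\]
Here the supremum is over the finite families of points $(x_i,t_i)\in S$ and radii $r_i\in\bQ_+\cap(0,\delta)$ that satisfy (\ref{disj}). For a weight $h$, we define $\iota_h:X\to\widehat X$ by
\[
\iota_h(x)=(x,h^*(x,\cdot)),\qquad\text{where}\quad h^*(x,r)=\sup_{0<s\le r}h(x,s),\quad r\in\bQ_+ .
\]

\begin{lemma}\label{lemmark}
\begin{itemize}
\item[(i)] If $Q_\delta(S)>c\ge0$, there are finitely many open sets, each meeting $S$, such that $Q_\delta(S')>c$ for every $S'$ that meets all of them. In particular, $Q_\delta(\overline S)=Q_\delta(S)$ and $Q_0(\overline S)=Q_0(S)$.
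\item[(ii)] For every weight $h$ and every $E\subset X$, we have $\cP^h_0(E)=Q_0(\iota_h(E))$.
\item[(iii)] Let $Z$ be Polish and let $e:Z\to\widehat X$ be continuous, with first coordinate $\xi:Z\to X$. Then the functions $\tau_n(L)=Q_{1/n}(e(L))$ satisfy the assumptions of Section \ref{seccontent}. A compact set $L$ is tame as soon as $\tau(L)<\infty$ and $\xi$ is injective on $L$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed radii, both (\ref{disj}) and the inequality $\sum_it_i(r_i)>c$ are open conditions on the points $(x_i,t_i)$. This proves (i).

Let $(x_i,s_i)$ be a $\delta$-packing of $E$. Since (\ref{disj}) is open, there are rationals $r_i\in[s_i,\delta)$ such that $(x_i,r_i)$ is still a packing, and $h(x_i,s_i)\le h^*(x_i,r_i)$. Conversely, if $(x_i,r_i)$ is a $\delta$-packing with rational radii, then $(x_i,s_i)$ is a $\delta$-packing for any $s_i\in(0,r_i]$. Taking suprema over the $s_i$ gives $\sum_ih^*(x_i,r_i)\le\cP_\delta^h(E)$. So $\cP^h_\delta(E)=Q_\delta(\iota_h(E))$, which proves (ii).

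In (iii), lower semicontinuity follows from (i), because the compact sets that meet a given open set form an open subset of $\cK(Z)$. Monotonicity and subadditivity are clear. If $\xi$ is injective on $L$ and $F,F'\subset L$ are disjoint nonempty compact sets, then $\xi(F)$ and $\xi(F')$ are at positive distance. For large $n$, the union of admissible families for $\tau_n(F)$ and $\tau_n(F')$ is therefore admissible for $\tau_n(F\cup F')$. This gives additivity.
\end{proof}

\subsection{An estimate for Cantor sets.}\label{seccantor}

Let $\bC$ be the ternary Cantor set. We write its points as $x=\sum_{i\ge1}2\omega_i3^{-i}$ with digits $\omega_i\in\{0,1\}$, and we set $\supp x=\{i:\omega_i=1\}$. A {\it cylinder of order $k$} is a subset of $\bC$ obtained by prescribing $\omega_1,\dots,\omega_k$. Its diameter is $3^{-k}$, and distinct cylinders of order $k$ are at distance at least $3^{-k}$. For $D\subset\bN$, set
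\[
\bC(D)=\{x\in\bC:\supp x\subset D\}\quad\text{and}\quad\ell_D(k)=\#(D\cap[1,k]).
\]
Let $\mu_D$ be the probability measure on $\bC(D)$ under which the digits $\omega_i$, $i\in D$, are independent and uniform. Each cylinder of order $k$ that meets $\bC(D)$ has mass $2^{-\ell_D(k)}$. For a gauge $g$, set
\[
\gamma_k=\sup\{g(r):2r<3^{-k}\}\quad\text{and}\quad\theta_g(D)=\limsup_{k\to\infty}2^{\ell_D(k)}\gamma_k .
\]
The sequence $(\gamma_k)$ is nonincreasing and tends to $0$. Hence $\theta_g(D)=0$ if $D$ is finite, and
\begin{equation}\label{thetaD}
\theta_g(D)=\limsup_{k\to\infty,\ k\in D}2^{\ell_D(k)}\gamma_k\qquad\text{if $D$ is infinite}.
\end{equation}
Estimates of the following kind are standard. We give the proof because $g$ is not assumed to be doubling.

\begin{lemma}\label{lemcantor}
We have $\theta_g(D)\le\cP^g(\bC(D))\le4\,\theta_g(D)$. If $\theta_g(D)=\infty$, then $\bC(D)$ is not sigma-finite for $\cP^g$.
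\end{lemma}

\begin{proof}
A set $E\subset\bC(D)$ meets at least $2^{\ell_D(k)}\mu_D(\overline E)$ cylinders of order $k$. One point of $E$ in each of them, with any common radius $r<3^{-k}/2$, gives a packing. Hence $\cP^g_0(E)\ge\theta_g(D)\mu_D(\overline E)$. Summing over a cover gives the lower bound. If $\theta_g(D)=\infty$, every subset of finite pre-measure is $\mu_D$-null, which proves the last assertion.

Next, let $x\in\bC(D)$ and $3^{-k-1}\le2r<3^{-k}$. The interval $[x-r,x+r]$ contains the cylinder of order $k+2$ of $x$. Therefore
\[
g(r)\le\gamma_k\le4\cdot2^{\ell_D(k)}\gamma_k\,\mu_D([x-r,x+r]).
\]
The intervals of a packing are disjoint, so $\cP^g_0(\bC(D))\le4\,\theta_g(D)$.
\end{proof}

\section{Proof of Theorem \ref{thmain}.}\label{secmain}

We may assume that $A\neq\emptyset$. We write $\cP^y$, $\cP_0^y$ and $\iota_y$ for the objects associated with the weight $h_y$. Set
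\[
\Gamma=\{(y,x,t)\in Y\times\widehat X:\ (y,x)\in A\text{ and }t(r)\le h_y^*(x,r)\text{ for all }r\in\bQ_+\}.
\]
For $r,q\in\bQ_+$, the set $\{(y,x):h^*_y(x,r)>q\}$ is a projection of a Borel set, so it is analytic. This has two consequences. First, each $\iota_y$ is $\sigma(\Sone)$-measurable. Second, $\Gamma$ is analytic, because the condition on $t$ says that for all $r,q\in\bQ_+$, either $t(r)\le q$ or $h_y^*(x,r)>q$.

By (F1), there are a Polish space $Z$ and continuous maps $\upsilon:Z\to Y$ and $e:Z\to\widehat X$ such that $(\upsilon,e)$ has range $\Gamma$. Let $\xi$ be the first coordinate of $e$, and let $Z_y$ be the closed set $\upsilon^{-1}(\{y\})$. For any $S\subset Z$, set $\tau(S)=Q_0(e(S))$. By Lemma \ref{lemmark}(i), we have $\tau(\overline S)=\tau(S)$. By Lemma \ref{lemmark}(iii), Section \ref{seccontent} applies, and we use its notation $\widetilde\tau$ and $\Lambda$. The definition of $\Gamma$ and Lemma \ref{lemmark}(ii) give
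\begin{equation}\label{lift}
\xi(Z_y)=A_y,\qquad\iota_y(A_y)\subset e(Z_y),\qquad\tau(S)\le\cP_0^y(\xi(S))\quad\text{for all }S\subset Z_y .
\end{equation}

Fix a countable base $\mathcal V$ of $Z$. We call a sequence $(z_j)\in Z^\bN$ {\it heavy} if for every $V\in\mathcal V$, the set $V\cap\{z_j:j\in\bN\}$ is either empty or of infinite $\tau$-value. The first step is a Baire category argument of a familiar type (compare Haase \cite{Haa}).

\begin{lemma}\label{lemheavy}
The set $A_y$ is not sigma-finite for $\cP^y$ iff $Z_y$ contains a heavy sequence. The set $Y_\infty$ of these $y$ is analytic.
\end{lemma}

\begin{proof}
Call a subset of $Z$ {\it light} if it is covered by countably many sets of finite $\tau$-value. If $A_y$ is covered by sets $E_n$ of finite pre-measure, then $\tau(Z_y\cap\xi^{-1}(E_n))<\infty$ by (\ref{lift}), so $Z_y$ is light. Conversely, suppose that $Z_y\subset\bigcup_nS_n$ with $\tau(S_n)<\infty$. The sets $\iota_y^{-1}(e(S_n))$ cover $A_y$ by (\ref{lift}), and they have finite pre-measure by Lemma \ref{lemmark}(ii). Thus $A_y$ is sigma-finite iff $Z_y$ is light.

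Suppose that $Z_y$ is light. The sets $S_n$ can be taken closed. Let $(z_j)$ be any sequence in $Z_y$, and let $F$ be the closure of its range. By Baire's theorem, $\emptyset\ne F\cap V\subset S_n$ for some $V\in\mathcal V$ and some $n$. So $(z_j)$ is not heavy.

Suppose that $Z_y$ is not light. Let $O$ be the union of the $V\in\mathcal V$ such that $Z_y\cap V$ is light. Then $Z_y\cap O$ is light, so $F=Z_y\setminus O$ is nonempty. If $V\in\mathcal V$ meets $F$, then $\tau(F\cap V)=\infty$, since otherwise $Z_y\cap V$ would be light and $V\subset O$. Because $\tau$ is invariant under closure, any dense sequence in $F$ is heavy.

Finally, by Lemma \ref{lemmark}(i), the function $(z_j)\mapsto Q_\delta(e(V\cap\{z_j:j\in\bN\}))$ is lower semicontinuous on $Z^\bN$. So the pairs $(y,(z_j))$ such that $(z_j)$ is heavy and $\upsilon(z_j)=y$ for all $j$ form a Borel set. Its projection on $Y$ is $Y_\infty$.
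\end{proof}

Let $\cL$ be the set of pairs $(y,L)\in Y\times\cK(Z)$ such that $L\subset Z_y$, $\tau(L)<\infty$ and $\xi$ is injective on $L$. The first condition is closed and the second is Borel. The third is a $G_\delta$ condition. Indeed, for a fixed compatible metric on $Z$, the compact sets that contain two points at distance at least $1/k$ with the same image under $\xi$ form a closed set. Hence $\cL$ is Borel. By Lemmas \ref{lemLambda} and \ref{lemmark}(iii), we have $\Lambda(L)=\widetilde\tau(L)$ whenever $(y,L)\in\cL$.

\begin{lemma}\label{leminner}
If $y\notin Y_\infty$, then $\cP^y(A_y)=\sup\{\Lambda(L):(y,L)\in\cL\}$.
\end{lemma}

\begin{proof}
Let $(y,L)\in\cL$ and let $(E_n)$ be a cover of $A_y$. The closures $F_n$ of the sets $L\cap\xi^{-1}(E_n)$ are compact and cover $L$. By (\ref{lift}), $\tau(F_n)\le\cP^y_0(E_n)$. Hence $\Lambda(L)=\widetilde\tau(L)\le\cP^y(A_y)$.

For the converse, let $0\le c<\cP^y(A_y)$. We first find a Borel set $B$ such that
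\begin{equation}\label{goodB}
B\subset A_y,\qquad\cP^y_0(B)<\infty\qquad\text{and}\qquad\cP^y(B)>c .
\end{equation}
Write $A_y=\bigcup_nE_n$ with $\cP_0^y(E_n)<\infty$, and set
\[
E_n'=A_y\cap\iota_y^{-1}\big(\,\overline{\iota_y(E_n)}\,\big).
\]
The set $E'_n$ contains $E_n$, it belongs to $\sigma(\Sone)$, and it has finite pre-measure by Lemma \ref{lemmark}(i) and (ii). By (F1), it is measurable for the completion of the finite Borel measure $\cP^y(\,\cdot\cap E'_n)$. So there are Borel sets $B_n\subset E_n'\subset B_n'$ with $\cP^y((B'_n\setminus B_n)\cap E_n')=0$, that is, $\cP^y(E'_n\setminus B_n)=0$. It follows that
\[
\cP^y(A_y)=\cP^y\Big(\bigcup_nB_n\Big)=\lim_{n\to\infty}\cP^y(B_1\cup\dots\cup B_n).
\]
Thus $B=B_1\cup\dots\cup B_n$ satisfies (\ref{goodB}) for large $n$.

We now lift a large compact part of $B$ to $Z_y$. Let $m$ be the finite Borel measure $\cP^y(\,\cdot\cap B)$. By (F4), there is a compact set $K_1\subset B$ such that $m(K_1)>c$ and the restriction of $\iota_y$ to $K_1$ is continuous. The set
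\[
Z'=\{z\in Z_y:\ \xi(z)\in K_1\text{ and }e(z)=\iota_y(\xi(z))\}
\]
is then closed, and $\xi(Z')=K_1$ by (\ref{lift}). By (F3), the map $\xi:Z'\to K_1$ has an $m$-measurable right inverse $\chi$. By (F4), its restriction to some compact set $K_2\subset K_1$ with $m(K_2)>c$ is continuous.

Set $L=\chi(K_2)$. This is a compact subset of $Z_y$ on which $\xi$ is injective. For every $F\subset L$ we have $e(F)=\iota_y(\xi(F))$, and hence $\tau(F)=\cP^y_0(\xi(F))$. In particular, $\tau(L)\le\cP_0^y(B)<\infty$, so $(y,L)\in\cL$. Moreover, $\xi$ maps any cover of $L$ by compact subsets to a cover of $K_2$ with the same cost. Therefore
\[
\Lambda(L)=\widetilde\tau(L)\ge\cP^y(K_2)=m(K_2)>c .\qedhere
\]
\end{proof}

If $y\in Y_\infty$, then $\cP^y(A_y)=\infty$. Together with Lemma \ref{leminner}, this gives
\[
\{y:\cP^y(A_y)>c\}=Y_\infty\cup\{y:\ \text{there is $L$ with }(y,L)\in\cL\text{ and }\Lambda(L)>c\}.
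\]
The first set on the right is analytic by Lemma \ref{lemheavy}. The second is a projection of a Borel set by Lemma \ref{lemLambda}. Theorem \ref{thmain} is proved. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thborel}.}\label{secborel}

We write $\cP^y$ and $\cP^y_0$ for $\cP^{g_y}$ and $\cP_0^{g_y}$. Let $t_y$ be the restriction of $g_y$ to $\bQ_+$. Since $g_y$ is nondecreasing, $\iota_{g_y}(E)=E\times\{t_y\}$. By Lemma \ref{lemmark}, $\cP^y_0$ is invariant under closure, and $(y,F)\mapsto\cP^y_0(F)$ is Borel on $Y\times\cK(X)$. We apply Section \ref{seccontent} as in Lemma \ref{lemmark}(iii), with $Z=\widehat X$ and $e$ the identity. Lemma \ref{lemLambda} gives
\begin{equation}\label{finitecase}
\cP^y(F)=\Lambda(F\times\{t_y\})\qquad\text{for all }F\in\cK(X)\text{ with }\cP_0^y(F)<\infty ,
\end{equation}
and the right-hand side is a Borel function on $Y\times\cK(X)$.

By Theorem \ref{thmain}, the sets $Y_\sigma$ and $\{y\in Y_\sigma:\cP^y(K_y)<c\}$ are coanalytic. It is enough to prove that for every $c\in(0,\infty)$,
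\begin{equation}\label{goal}
\{y\in Y_\sigma:\ \cP^y(K_y)\ge c\}\quad\text{is coanalytic}.
\end{equation}
Indeed, the sets $J\subset[0,\infty]$ such that both $J$ and its complement have a coanalytic preimage in $Y_\sigma$ form a sigma-field, which then contains all Borel sets. The last assertion of the theorem follows from (F1).

To prove (\ref{goal}), we describe a canonical cover of $K_y$ by a Borel condition on a linear order, as is usual for monotone inductive definitions. Let $(V_n)_{n\in\bN}$ be a base of $X$. For $I\subset\bN$, set
\[
K_y(I)=K_y\setminus\bigcup_{m\in I}V_m\quad\text{and}\quad F_n(y,I)=K_y(I)\cap\overline{V_n}.
\]
The compact set $F_n(y,I)$ decreases when $I$ increases. By (F2), it is a Borel function of $(y,I)\in Y\times\{0,1\}^\bN$. Define
\[
\varphi_y(I)=\min\{n\in\bN\setminus I:\ \cP_0^y(F_n(y,I))<\infty\},\qquad\text{with }\min\emptyset=\infty .
\]
For a strict linear order $\prec$ on $\bN$, write $I_n^\prec=\{m:m\prec n\}$. We call $\prec$ {\it canonical for $y$} if $\varphi_y(I_n^\prec)=n$ for every $n$. The set $R$ of pairs $(y,\prec)$ with this property is Borel in $Y\times\{0,1\}^{\bN\times\bN}$.

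\begin{lemma}\label{lemcanon}
Let $y\in Y_\sigma$. There is a canonical order for $y$. For every such order, the sets $F_n(y,I_n^\prec)$, $n\in\bN$, have finite pre-measure and their union is $K_y$.
\end{lemma}

\begin{proof}
We first check that $\varphi_y(I)<\infty$ whenever $I\ne\bN$. This is clear if $K_y(I)=\emptyset$. Otherwise, $K_y(I)$ is covered by countably many closed sets of finite pre-measure. By Baire's theorem, one of them contains a nonempty set $K_y(I)\cap O$ with $O$ open. Choose $V_n$ meeting $K_y(I)$ with $\overline{V_n}\subset O$. Then $n\notin I$ and $F_n(y,I)$ has finite pre-measure.

We can therefore define $n_\alpha=\varphi_y(\{n_\beta:\beta<\alpha\})$ by transfinite recursion, until $\bN$ is exhausted at some countable ordinal. The resulting order on $\bN$ is canonical.

Now let $\prec$ be any canonical order. We claim that it is a well-order. Let $W$ be the set of $n$ such that $I_n^\prec$ is well ordered; it is a well-ordered initial segment. Suppose that $W\ne\bN$, and set $n=\varphi_y(W)$, so that $n\notin W$. Let $k\prec n$ with $k\notin W$. Then $W\subset I_k^\prec$ and $n\notin I_k^\prec$. Moreover, $F_n(y,I_k^\prec)\subset F_n(y,W)$ has finite pre-measure. Hence $k=\varphi_y(I_k^\prec)\le n$. So $I_n^\prec$ is the union of $W$ and a finite set, and it is well ordered. This contradicts $n\notin W$ and proves the claim.

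The sets $F_n(y,I_n^\prec)$ have finite pre-measure by the definition of $\varphi_y$. If $x\in K_y$, let $n$ be the $\prec$-least integer such that $x\in V_n$. Then $x\in F_n(y,I_n^\prec)$.
\end{proof}

For $(y,\prec)\in R$, set
\[
\Psi(y,\prec)=\sup_{k\in\bN}\ \Lambda\Big(\bigcup_{n=1}^kF_n(y,I_n^\prec)\times\{t_y\}\Big).
\]
This function is Borel. If $y\in Y_\sigma$, then $\Psi(y,\prec)=\cP^y(K_y)$ by (\ref{finitecase}) and Lemma \ref{lemcanon}. So the set in (\ref{goal}) is obtained by removing from $Y_\sigma$ the projection on $Y$ of the Borel set $\{(y,\prec)\in R:\Psi(y,\prec)<c\}$. It is therefore coanalytic, and Theorem \ref{thborel} is proved. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thexact}.}\label{secexact}

The set $K_y$ will have two parts. The first does not depend on $y$ and provides a candidate gauge for each $z\in\{0,1\}^\bN$. The second is null for this gauge if $z$ witnesses that $y\in E$, and it rules out every gauge if there is no witness. As in the example of Davies \cite{Da}, we use a sequence of pieces such that positive measure of one forces the next to be non-sigma-finite. The coding of branches of trees by sufficiently sparse sets of integers is a known device in completeness proofs; see Becker, Kahane and Louveau \cite{BKL} and Greb\'{\i}k and Hru\v{s}\'ak \cite{GrHr} for related results.

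\medskip\noindent
{\bf Chains.} Enumerate the nonempty finite binary words as $u_1,u_2,\dots$, in order of nondecreasing length. For $z\in\{0,1\}^\bN$, set $B_z=\{n:u_n\text{ is a prefix of }z\}$. Note that $B_z\cap B_{z'}$ is finite if $z\ne z'$. A {\it chain} is a subset of some $B_z$. Equivalently, it is a set of indices of words that are pairwise comparable for the prefix order. The family $\cA_*$ of all chains is closed in $\{0,1\}^\bN$. It is also {\it hereditary}, that is, stable under taking subsets.

We write $y|k$ for the first $k$ terms of a sequence $y$. By the tree representation of analytic sets (\cite{Ke}, Section 25), there is a tree $T$ on $\{0,1\}\times\{0,1\}\times\bN$ with the following property. Call $w\in\bN^\bN$ a {\it branch for $(y,z)$} if $(y|k,z|k,w|k)\in T$ for all $k$. Then
\begin{equation}\label{normal}
y\in E\iff\text{there is }z\in\{0,1\}^\bN\text{ such that }(y,z)\text{ has no branch}.
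\end{equation}
Let $\cA_y$ be the family of the chains $a=\{n_1<n_2<\cdots\}$, possibly finite or empty, such that for every $k\in\bN$ with $k\le\#a$,
\begin{equation}\label{admissible}
\text{there is }w\in\bN^k\text{ with }w_i\le n_i\text{ for all }i\le k\text{ and }(y|k,\,u_{n_k}|k,\,w)\in T .
\end{equation}
This makes sense because $u_{n_k}$ has length at least $k$. If $a\subset B_z$, then $u_{n_k}|k=z|k$.

\begin{lemma}\label{lemchain}
\begin{itemize}
\item[(i)] The family $\cA_y$ is closed and hereditary. Whether a subset of $\{1,\dots,n\}$ belongs to $\cA_y$ depends on $y$ only through $y|n$.
\item[(ii)] If $y\in E$, there is $z$ such that no infinite subset of $B_z$ belongs to $\cA_y$.
\item[(iii)] If $y\notin E$, every infinite chain has an infinite subset that belongs to $\cA_y$.
\end{itemize}
\end{lemma}

\begin{proof}
A set belongs to $\cA_y$ iff all its finite initial segments do, so $\cA_y$ is closed. Passing to a subset can only increase the $n_i$, and it leaves $u_{n_k}|k$ unchanged. So $\cA_y$ is hereditary. The last assertion of (i) is clear from (\ref{admissible}).

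Suppose that $a\in\cA_y$ is an infinite subset of $B_z$. The words $w$ that occur in (\ref{admissible}), as $k$ varies, form a finitely branching tree with arbitrarily long words. By K\"onig's lemma, $(y,z)$ has a branch. With (\ref{normal}), this proves (ii).

Let $y\notin E$ and let $b\subset B_z$ be infinite. By (\ref{normal}), $(y,z)$ has a branch $w$. Choose $n_1<n_2<\cdots$ in $b$ with $n_i\ge w_i$. This chain belongs to $\cA_y$, which proves (iii).
\end{proof}

\noindent
{\bf Blocks.} We use the notation of Section \ref{seccantor}. Set $p_0=1$ and, for $n\in\bN$, set $p_n=16^np_{n-1}$ and $I_n=\{p_{n-1}+1,\dots,p_n\}$. Observe that
\begin{equation}\label{room}
\tfrac12p_n+3(n+1)p_{n-1}\le p_n-p_{n-1}\qquad\text{and}\qquad np_{n-1}/p_n\to0 .
\end{equation}
For $0\le j\le n$, let $J_{n,j}$ consist of the last $\frac12p_n+3jp_{n-1}$ integers of $I_n$. For a gauge $g$, set
\[
\beta_{n,j}=\max_{k\in J_{n,j}}2^{\#(J_{n,j}\cap[1,k])}\gamma_k .
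\]
The set $J_{n,j+1}$ is obtained by adding $3p_{n-1}$ integers to the left of $J_{n,j}$. Hence
\begin{equation}\label{boost}
\beta_{n,j+1}\ge2^{3p_{n-1}}\beta_{n,j},\qquad0\le j<n .
\end{equation}

\begin{lemma}\label{lemblock}
Let $g$ be a gauge. Let $b\subset\bN$, let $j_n\in\{0,\dots,n\}$ for $n\in b$, and set $D=\bigcup_{n\in b}J_{n,j_n}$.
\begin{itemize}
\item[(i)] If $\beta_{n,j_n}\le2^{-2p_{n-1}}$ for all $n\in b$, then $\{x\in\bC:\supp x\setminus D\text{ is finite}\}$ is $\cP^g$-null.
\item[(ii)] If $b$ is infinite and $\beta_{n,j_n}\to\infty$ along $b$, then $\bC(D)$ is not sigma-finite for $\cP^g$.
\end{itemize}
\end{lemma}

\begin{proof}
The set in (i) is the union of the sets $\bC(D^m)$, $m\in\bN$, where $D^m=D\cup\{1,\dots,p_m\}$. If $k\in D^m$ and $k>p_m$, then $k\in J_{n,j_n}$ for some $n\in b$ with $n>m$, and
\[
2^{\ell_{D^m}(k)}\gamma_k\le2^{p_{n-1}}\beta_{n,j_n}\le2^{-p_{n-1}} .
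\]
So $\theta_g(D^m)=0$, by (\ref{thetaD}) when $D^m$ is infinite. Lemma \ref{lemcantor} gives (i). In (ii) we have $\theta_g(D)=\infty$, and Lemma \ref{lemcantor} applies again.
\end{proof}

\noindent
{\bf The sets $K_y$.} For $x\in\bC$, set $\act(x)=\{n:\supp x\cap I_n\ne\emptyset\}$. This is a continuous map from $\bC$ to $\{0,1\}^\bN$. For $j\ge0$, for $a\subset\bN$ and for a nonempty closed hereditary family $\cA$, set
\[
D_j(a)=\bigcup_{n\in a,\ n\ge j}J_{n,j}\quad\text{and}\quad M_j(\cA)=\{x\in\bC(D_j(\bN)):\ \act(x)\in\cA\}.
\]
The set $M_j(\cA)$ is compact, and it contains $\bC(D_j(a))$ for every $a\in\cA$. It contains $0$, and for $j\ge1$ it lies in $[0,3^{-p_{j-1}}]$. Therefore
\[
K_y=M_0(\cA_*)\cup\bigcup_{j\ge1}M_j(\cA_y)
\]
is compact. Suppose that $y|n=y'|n$ and that $x\in K_y$. By Lemma \ref{lemchain}(i), replacing by $0$ all the digits of $x$ after position $p_n$ gives a point of $K_{y'}$. So $K_y$ and $K_{y'}$ are at Hausdorff distance at most $3^{-p_n}$, and $y\mapsto K_y$ is continuous.

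\medskip\noindent
{\bf Proof of (i).} Let $y\in E$, let $z$ be as in Lemma \ref{lemchain}(ii), and set $D=D_0(B_z)$. Then $\bC(D)\subset K_y$. Define $G:[0,\infty)\to[0,\infty)$ by $G(0)=0$, $G(1)=\frac12$,
\[
G(p_n)=\begin{cases}\ell_D(p_n)&\text{if }n\in B_z,\\ \frac12p_n+3(n+1)p_{n-1}&\text{if }n\in\bN\setminus B_z,\end{cases}
\]
and by affine interpolation. In both cases $\frac12p_n\le G(p_n)\le\frac12p_n+3(n+1)p_{n-1}$. By (\ref{room}), the slope of $G$ on $[p_{n-1},p_n]$ belongs to $(0,1]$ and tends to $\frac12$. Define
\[
g(\tfrac123^{-s})=2^{-G(s)},\quad s\ge0,\qquad\text{and}\qquad g(r)=1,\quad r\ge\tfrac12 .
\]
This is a continuous gauge, regularly varying at $0$ with index $\log2/\log9$, and $\gamma_k=2^{-G(k)}$.

Let $n\in B_z$ and $k\in J_{n,0}$. Since the slope of $G$ is at most $1$,
\[
\ell_D(k)=G(p_n)-(p_n-k)\le G(k),
\]
with equality at $k=p_n$. So $\theta_g(D)=1$ by (\ref{thetaD}), and Lemma \ref{lemcantor} gives $1\le\cP^g(\bC(D))\le4$.

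Similarly, if $n\notin B_z$ and $k\in J_{n,n}$, then
\[
\#(J_{n,n}\cap[1,k])=G(p_n)-3p_{n-1}-(p_n-k)\le G(k)-3p_{n-1}.
\]
So $\beta_{n,n}\le2^{-3p_{n-1}}$ for $n\notin B_z$. Every $x\in K_y$ satisfies $\supp x\subset\bigcup_nJ_{n,n}$. Lemma \ref{lemblock}(i), with $b=\bN\setminus B_z$ and $j_n=n$, therefore shows that
\[
\cP^g\big(\{x\in K_y:\ \act(x)\cap B_z\text{ is finite}\}\big)=0 .
\]
Let $x$ be any other point of $K_y$. The chain $\act(x)$ has infinitely many elements in $B_z$, so it is an infinite subset of $B_z$. By the choice of $z$, it does not belong to $\cA_y$. Hence $x\in M_0(\cA_*)$, and so $x\in\bC(D)$. Thus $\cP^g(K_y)=\cP^g(\bC(D))\in[1,4]$.

\medskip\noindent
{\bf Proof of (ii).} Let $y\notin E$ and let $g$ be a gauge with $\cP^g(K_y)>0$. Since $\cA_y\subset\cA_*$, there is $j\ge0$ such that $\cP^g(M_j(\cA_*))>0$. Set
\[
W=\{n\in\bN:\ n\ge j\text{ and }\beta_{n,j}>2^{-2p_{n-1}}\}.
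\]
Suppose that $W$ contains no infinite chain. Then $\act(x)\cap W$ is finite for every $x\in M_j(\cA_*)$. Lemma \ref{lemblock}(i), with $b=\{n\in\bN:n\ge j\}\setminus W$ and $j_n=j$, then gives $\cP^g(M_j(\cA_*))=0$, a contradiction.

So $W$ contains an infinite chain. By Lemma \ref{lemchain}(iii), there is an infinite $a\in\cA_y$ with $a\subset W\cap(j,\infty)$. By (\ref{boost}), $\beta_{n,j+1}\ge2^{p_{n-1}}$ for all $n\in a$. By Lemma \ref{lemblock}(ii), the set $\bC(D_{j+1}(a))$ is not sigma-finite. It is contained in $M_{j+1}(\cA_y)\subset K_y$, which proves (ii).

\medskip\noindent
{\bf The complexity of $\cE_{\rm P}$.} Let $\mathcal G$ be the Polish space of continuous functions from $[0,\infty)$ to itself, with the topology of local uniform convergence. Continuous gauges, extended by $g(0)=0$, form a Borel subset of $\mathcal G$. By Theorem \ref{thmain} with $Y=\mathcal G\times\cK([0,1])$, the pairs $(g,K)$ such that $g$ is a continuous gauge and $0<\cP^g(K)<\infty$ form a difference of two analytic sets. Its projection $\cE_{\rm P}$ is therefore $\Stwo$. By (i) and (ii), $y\in E$ iff $K_y\in\cE_{\rm P}$. So $\cE_{\rm P}$ is $\Stwo$-complete.

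\medskip\noindent
{\bf The complexity of $\cE_{\rm H}$.} For a continuous gauge $g$ and a compact set $K$, the value $\cH^g(K)$ can be computed with finite covers by open intervals with rational endpoints. So it is a Borel function of $(g,K)$, and $\cE_{\rm H}$ is analytic.

The trees on $\bN$ that have an infinite branch form a $\Sone$-complete set (\cite{Ke}, Theorem 27.1). For a tree $S$ on $\bN$, let $W_S$ be the set of indices of the binary words $0^{w_1}1\cdots0^{w_k}1$, where $k\ge1$ and $(w_1,\dots,w_k)\in S$. Then $S$ has an infinite branch iff $W_S$ contains an infinite chain. Set
\[
L_S=M_0(\{a\in\cA_*:\ a\subset W_S\}).
\]
Truncation of digits shows, as above, that $S\mapsto L_S$ is continuous. If $S$ has no infinite branch, then $L_S$ is countable, so $L_S\notin\cE_{\rm H}$.

Otherwise, choose $z$ such that $a=W_S\cap B_z$ is infinite, and set $D=D_0(a)$, so that $\bC(D)\subset L_S$. Let $g$ be a continuous gauge with $g(3^{-k})=2^{-\ell_D(k)}$ for all $k\ge0$. Covers by cylinders give $\cH^g(\bC(D))\le1$. A set $U$ with $3^{-k-1}\le\diam U<3^{-k}$ meets at most one cylinder of order $k$, so its outer $\mu_D$-measure is at most $2^{-\ell_D(k)}\le2g(\diam U)$. Since $\mu_D$ has no atoms, this gives $\cH^g(\bC(D))\ge\frac12$.

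If $x\in L_S\setminus\bC(D)$, then $\act(x)\cap B_z$ is finite. Fix $m$, and let $n\in a$ with $n>m$. The points $x\in\bC$ such that $\act(x)\cap B_z\subset[1,m]$ have zero digits on $I_n$. So they are covered by $2^{p_{n-1}}$ cylinders of order $p_n$, at total cost at most $2^{p_{n-1}-p_n/2}$. This tends to $0$ as $n\to\infty$ in $a$. Hence $\cH^g(L_S\setminus\bC(D))=0$ and $L_S\in\cE_{\rm H}$. So $\cE_{\rm H}$ is $\Sone$-complete, and Theorem \ref{thexact} is proved. \hfill$\blacksquare$

\medskip\noindent
{\bf Proof of Corollary \ref{corind}.} Let $\lambda$ be the fair coin-tossing measure. Let $E$ be a $\Stwo$ set and let $K_y$ be as in Theorem \ref{thexact}. If $\cE_{\rm P}$ is measurable for the law of $K_y$ under $\lambda$, then its preimage $E$ is $\lambda$-measurable.

Conversely, suppose that all $\Stwo$ sets are $\lambda$-measurable. Any atomless Borel probability measure on a Polish space is the image of $\lambda$ under a Borel isomorphism (\cite{Ke}, Theorem 17.41), and Borel preimages of $\Stwo$ sets are $\Stwo$. So $\cE_{\rm P}$ is measurable for every atomless law, and hence for every law.

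Finally, the measurability of all $\Stwo$ sets fails under $V=L$ (G\"odel), and it holds under Martin's axiom together with the negation of the continuum hypothesis (Martin and Solovay); see Jech \cite{Je}, Chapters 25 and 26. Both assumptions are consistent relative to ZFC. \hfill$\blacksquare$

\begin{thebibliography}{99}
\small

\bibitem{BKL} H.~Becker, S.~Kahane and A.~Louveau, Some complete $\Sigma^1_2$ sets in harmonic analysis. {\it Trans. Amer. Math. Soc.} 339 (1993), 323--336.

\bibitem{BhSe} I.~Bhouri and B.~Selmi, Critical measures, measurability and spectra in multifractal analysis. Preprint, arXiv:2612.23964 (2026).

\bibitem{CDM} C.~Cabrelli, U.~B.~Darji and U.~Molter, Visible and invisible Cantor sets. arXiv:1109.1174 (2011).

\bibitem{Da} R.~O.~Davies, Sets which are null or non-$\sigma$-finite for every translation-invariant measure. {\it Mathematika} 18 (1971), 161--162.

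\bibitem{Du} T.~Duquesne, The exact packing measure of L\'evy trees. {\it Stochastic Process. Appl.} 122 (2012), 968--1002.

\bibitem{ElKe} M.~Elekes and T.~Keleti, Borel sets which are null or non-$\sigma$-finite for every translation invariant measure. {\it Adv. Math.} 201 (2006), 102--115.

\bibitem{FaMa} K.~J.~Falconer and R.~D.~Mauldin, Fubini-type theorems for general measure constructions. {\it Mathematika} 47 (2000), 251--265.

\bibitem{FHW} D.-J.~Feng, S.~Hua and Z.-Y.~Wen, Some relations between packing premeasure and packing measure. {\it Bull. London Math. Soc.} 31 (1999), 665--670.

\bibitem{GrHr} J.~Greb\'{\i}k and M.~Hru\v{s}\'ak, No minimal tall Borel ideal in the Kat\v{e}tov order. {\it Fund. Math.} 248 (2020), 135--145.

\bibitem{Haa} H.~Haase, Non-$\sigma$-finite sets for packing measure. {\it Mathematika} 33 (1986), 129--136.

\bibitem{Ha} P.~R.~Halmos, {\it Measure Theory}. Van Nostrand, 1950.

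\bibitem{Je} T.~Jech, {\it Set Theory}, third edition. Springer, 2003.

\bibitem{JoPr} H.~Joyce and D.~Preiss, On the existence of subsets of finite positive packing measure. {\it Mathematika} 42 (1995), 15--24.

\bibitem{Ke} A.~S.~Kechris, {\it Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Liu} P.~Liu, A covering construction of labelled packing measure and content. Preprint, arXiv:2609.26335 (2026).

\bibitem{MaMa} P.~Mattila and R.~D.~Mauldin, Measure and dimension functions: measurability and densities. {\it Math. Proc. Cambridge Philos. Soc.} 121 (1997), 81--100.

\bibitem{Ol1} L.~Olsen, A multifractal formalism. {\it Adv. Math.} 116 (1995), 82--196.

\bibitem{Ol2} L.~Olsen, Measurability of multifractal measure functions and multifractal dimension functions. {\it Hiroshima Math. J.} 29 (1999), 435--458.

\bibitem{SeZy} B.~Selmi and H.~Zyoudi, Regarding the set-theoretic complexity of the general fractal dimensions and measures maps. {\it Analysis} (2024), doi:10.1515/anly-2024-0087.

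\bibitem{Su} D.~Sullivan, Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups. {\it Acta Math.} 153 (1984), 259--277.

\bibitem{TaTr} S.~J.~Taylor and C.~Tricot, Packing measure, and its evaluation for a Brownian path. {\it Trans. Amer. Math. Soc.} 288 (1985), 679--699.

\bibitem{Tr} C.~Tricot, Two definitions of fractional dimension. {\it Math. Proc. Cambridge Philos. Soc.} 91 (1982), 57--74.

\bibitem{WeWe} S.-Y.~Wen and Z.-Y.~Wen, Some properties of packing measure with doubling gauge. {\it Studia Math.} 165 (2004), 125--134.

\end{thebibliography}

\end{document}
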